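\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{indentfirst}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\title{A planar rotation and sharp moment inequalities
for Gaussian quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pang's inequality
\[
 \bigl\|G^{\mathsf T}MG-\tr M\bigr\|_p\le\|g^2-1\|_p\,\|M\|_{\mathrm F},
 \qquad p\ge4,
\]
where $M$ is a nonzero real symmetric matrix, $G\sim N(0,I_n)$, and
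$g\sim N(0,1)$, and of the fact that only matrices of rank one give equality.
We move two eigenvalues along a circle and use Gaussian integration by parts
to show that a maximizer cannot have two nonzero eigenvalues.  The only
feature of $|x|^p$ that matters is the sign of its fourth derivative, so all
exponents and the equality cases are treated together.  The same argument
extends the inequality to every $p\ge3$.
\end{abstract}

\section{Introduction}

A centered Gaussian quadratic form is distributed as a linear combination of
independent centered chi-square variables, whose coefficients are the
eigenvalues of its matrix.  Fixing the variance confines these coefficients to
a Euclidean sphere.  Bartczak, Nayar, and Zwara \cite[Question~6]{BNZ} raised
the problem of maximizing the absolute moment of order $p>2$ on that sphere.

The size of these moments is known up to universal constants from the
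Hanson--Wright inequality~\cite{HansonWright} and the two-sided bounds of
Lata\l a~\cite{Latala}.  Sharp results are more scarce.  For even integers
$p$, Janson showed that Wick powers maximize the ratio of the $L^p$ and $L^2$
norms on each Wiener chaos \cite[Corollary~7.36]{Janson}.  For nonnegative
coefficients, Chasapis, Singh, and Tkocz obtained Schur-convexity of the
centered moments of integer order~\cite{ChasapisSinghTkocz}.  The
corresponding infimum was recently found by Galatan~\cite{Galatan}.

Pang~\cite{Pang} solved the maximization problem for all real $p\ge4$.  His
proof first bounds the form by a difference of Gamma variables, through an
interpolation of compound-Poisson laws.  It then compares these differences
with $g^2-1$ on several initial ranges of exponents, using Fourier
representations and Bernstein's theorem on completely monotone functions, and
reaches the other exponents by two coupled recurrences.  The present paper
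proves the same theorem using only Gaussian integration by parts and calculus
in one variable.

Our starting point is a known method: take an extremal coefficient vector and
perturb two of its entries.  It was used for symmetric polynomials by
Hunter~\cite{Hunter}, for lower bounds on moments of exponential sums by
Brazitikos, Tang, and Tkocz~\cite{BTT}, and for entropy in~\cite{BNZ}.  For
tail probabilities of Gamma sums and quadratic forms, see Bock, Diaconis,
Huffer, and Perlman~\cite{BDHP}, Sz\'ekely and Bakirov~\cite{SzekelyBakirov},
and Hallman~\cite{Hallman}.  In \cite{BDHP,BTT,SzekelyBakirov} the first
variation is expressed by adding two independent exponential variables to the
sum.  Our formula \eqref{eq:first} is of this kind, since weighting by $g_i^2$
changes the law of $g_i^2$ from $\chi_1^2$ to $\chi_3^2$.

The step that we add is \eqref{eq:second}, which writes the next derivative in
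terms of squares.  (Galatan~\cite{Galatan} also obtains a square by Gaussian
integration by parts, along a different, complex deformation.)  This formula
excludes a maximizer with two eigenvalues of opposite signs.  Applied to the
sign change of a single eigenvalue, it also excludes two eigenvalues of the
same sign.

We write $\|Y\|_p=(\E|Y|^p)^{1/p}$, and
$\|M\|_{\mathrm F}=(\tr M^2)^{1/2}$ denotes the Frobenius norm of a real
symmetric matrix.

\begin{theorem}[Pang~\cite{Pang}]\label{thm:main}
Let $p\ge4$ and $n\ge1$, let $M\in\R^{n\times n}$ be symmetric and nonzero,
and let $G\sim N(0,I_n)$ and $g\sim N(0,1)$.  Then
\begin{equation}\label{eq:main}
 \bigl\|G^{\mathsf T}MG-\tr M\bigr\|_p\le\|g^2-1\|_p\,\|M\|_{\mathrm F},
\end{equation}
and the two sides are equal exactly when $M$ has rank one.  The optimal
constant is given by
\begin{equation}\label{eq:constant}
 \|g^2-1\|_p^p
 =\frac1{\sqrt{2\pi}}\int_0^\infty|x-1|^px^{-1/2}\exp(-x/2)\dd x.
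\end{equation}
\end{theorem}

As a by-product, Corollary~\ref{cor:convex} gives \eqref{eq:main} for
$3\le p<4$, a range not covered in~\cite{Pang}.  We do not examine equality
in that range, and we make no claim for $2<p<3$.

Section~\ref{sec:rotation} passes to the eigenvalues and computes the effect
of rotating two of them.  Section~\ref{sec:comparison} identifies the
maximizers for a class of test functions and ends with the proof of
Theorem~\ref{thm:main}.

\section{Planar rotation}\label{sec:rotation}

Let $g,g_1,g_2,\ldots$ be independent standard Gaussian variables, and put
\[
 X=g^2-1,\qquad X_i=g_i^2-1,\qquad
 Q_a=\sum_{i=1}^na_iX_i\quad(a\in\R^n).
\]
If $a$ is the vector of eigenvalues of $M/\|M\|_{\mathrm F}$, then $a$ is a
unit vector with exactly $\operatorname{rank}M$ nonzero entries.  Since the
law of $G$ is invariant under orthogonal maps,
\begin{equation}\label{eq:diagonal}
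 \frac{G^{\mathsf T}MG-\tr M}{\|M\|_{\mathrm F}}\stackrel d=Q_a.
\end{equation}

Call a function $f\in C^4(\R)$ \emph{admissible} if $f^{(4)}>0$ almost
everywhere and $f$ and its first four derivatives have polynomial growth.
The growth condition justifies every differentiation under an expectation and
every integration by parts below.  If $f$ is admissible, then so is
$x\mapsto f(-x)$.  So is $x\mapsto\E f(x+W)$ for any random variable $W$ with
finite moments of all orders, because its fourth derivative
$\E f^{(4)}(x+W)$ is positive for almost every $x$ by Fubini's theorem.

Given an admissible function $f$ and a radius $r>0$, let
\[
 \alpha=r\cos\theta,\qquad \beta=r\sin\theta,\qquad S=\alpha X_1+\beta X_2,
\]
and define
\begin{equation}\label{eq:FK}
 F(\theta)=\E f(S),\qquad K(\theta)=\E\bigl[g_1^2g_2^2f'''(S)\bigr].
\end{equation}

\begin{lemma}\label{lem:identities}
For every $\theta\in\R$,
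\begin{align}
 K(\theta)&=\E\bigl[g_2^2f'''(S)\bigr]
   +2\alpha\,\E\bigl[g_1^2g_2^2f^{(4)}(S)\bigr],\label{eq:split}\\
 F'(\theta)&=4\alpha\beta(\beta-\alpha)K(\theta),\label{eq:first}\\
 K'(\theta)&=\E\bigl[(\alpha g_1^2X_2^2-\beta g_2^2X_1^2)f^{(4)}(S)\bigr].
   \label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Let $u\in C^1(\R)$, with $u$ and $u'$ of polynomial growth.  Fix $g_2$ and
apply the Gaussian integration by parts formula $\E[g_1w(g_1)]=\E w'(g_1)$ to
$w(g_1)=g_1u(S)$.  Doing the same with the indices exchanged, we obtain
\begin{equation}\label{eq:parts}
 \E[X_1u(S)\mid g_2]=2\alpha\,\E[g_1^2u'(S)\mid g_2],\qquad
 \E[X_2u(S)\mid g_1]=2\beta\,\E[g_2^2u'(S)\mid g_1].
\end{equation}
Multiplying by $g_2^2$ and $g_1^2$, respectively, and taking expectations
gives
\begin{equation}\label{eq:weighted}
 \E[g_2^2X_1u(S)]=2\alpha\,\E[g_1^2g_2^2u'(S)],\qquad
 \E[g_1^2X_2u(S)]=2\beta\,\E[g_1^2g_2^2u'(S)].
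\end{equation}
Since $g_1^2=1+X_1$, the first identity in \eqref{eq:weighted} with $u=f'''$
is \eqref{eq:split}.

Next, $\partial S/\partial\theta=\alpha X_2-\beta X_1$ and
$g_2^2-g_1^2=g_1^2X_2-g_2^2X_1$.  Hence \eqref{eq:parts} with $u=f'$ and
\eqref{eq:weighted} with $u=f''$ give
\begin{align*}
 F'(\theta)&=\E[(\alpha X_2-\beta X_1)f'(S)]
 =2\alpha\beta\,\E[(g_2^2-g_1^2)f''(S)]\\
 &=2\alpha\beta\,\E[(g_1^2X_2-g_2^2X_1)f''(S)]
 =4\alpha\beta(\beta-\alpha)K(\theta),
\end{align*}
which is \eqref{eq:first}.

Finally, \eqref{eq:weighted} implies
\begin{equation}\label{eq:null}
 \E[(\alpha g_1^2X_2-\beta g_2^2X_1)u(S)]=0.
\end{equation}
This identity does not involve $u'$.  By mollification and dominated
convergence, it therefore holds for every continuous $u$ of polynomial
growth, and in particular for $u=f^{(4)}$.  Subtracting it from
\[
 K'(\theta)=\E\bigl[g_1^2g_2^2(\alpha X_2-\beta X_1)f^{(4)}(S)\bigr]
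\]
leaves the weight
$\alpha g_1^2X_2(g_2^2-1)-\beta g_2^2X_1(g_1^2-1)$.  This proves
\eqref{eq:second}.
\end{proof}

When $\alpha>0>\beta$, both terms of the weight in \eqref{eq:second} are
nonnegative.  This has two consequences.

\begin{lemma}\label{lem:opposite}
For every admissible $f$ and every $r>0$, the following statements hold.
\begin{enumerate}
\item The function $F$ has no local maximum in $(-\pi/2,0)$.
\item If $\E f(rX)\ge\E f(-rX)$, then $\E[g^2f'''(rX)]>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $-\pi/2<\theta<0$, we have $\alpha>0>\beta$, so $F'$ has the same sign as
$K$ by \eqref{eq:first}.  Moreover, $S$ has a density, so the integrand in
\eqref{eq:second} is almost surely positive.  Thus $K$ is strictly increasing
on $[-\pi/2,0]$.

If $F'(\theta_0)=0$ for some $\theta_0\in(-\pi/2,0)$, then $K(\theta_0)=0$,
and hence $F'>0$ on $(\theta_0,0)$.  This proves part~(1).

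For part~(2), note that $K(0)=\E[g^2f'''(rX)]$.  If $K(0)\le0$, then $F'<0$
on $(-\pi/2,0)$, and therefore
$\E f(rX)=F(0)<F(-\pi/2)=\E f(-rX)$.
\end{proof}

\section{Spectral comparison}\label{sec:comparison}

We now apply the two lemmas at a maximizer on the unit sphere.

\begin{theorem}\label{thm:comparison}
For every admissible $f$ and every unit vector $a\in\R^n$,
\begin{equation}\label{eq:comparison}
 \E f(Q_a)\le\max\{\E f(X),\E f(-X)\}.
\end{equation}
The inequality is strict if $a$ has at least two nonzero entries.
\end{theorem}

\begin{proof}
The continuous function $a\mapsto\E f(Q_a)$ attains its maximum on the unit
sphere.  Both assertions follow once we show that every maximizer has just one
nonzero entry.  Suppose that a maximizer $a$ has at least two.  After
permuting the entries and, if necessary, replacing $a$ by $-a$ and $f(x)$ by
$f(-x)$, we may assume that $a_1\ge|a_2|>0$.  Write
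\[
 (a_1,a_2)=(r\cos\theta_0,r\sin\theta_0),\qquad
 r>0,\qquad 0<|\theta_0|\le\pi/4.
\]
Let $W=\sum_{i\ge3}a_iX_i$, and let $F$ and $K$ be the functions
\eqref{eq:FK} associated with this $r$ and the admissible function
$x\mapsto\E f(x+W)$.  Rotating $(a_1,a_2)$ keeps $a$ on the sphere, so $F$ has
a maximum at $\theta_0$.  Part~(1) of Lemma~\ref{lem:opposite} rules out
$\theta_0<0$.  Hence $a_2>0$ and $0<\theta_0\le\pi/4$.

Changing the sign of $a_2$ also keeps $a$ on the sphere.  The admissible
function $h(x)=\E f(x+a_1X_1+W)$ therefore satisfies
$\E h(a_2X)\ge\E h(-a_2X)$.  Part~(2) of Lemma~\ref{lem:opposite}, applied to
$h$ with radius $a_2$, gives
\[
 \E[g_2^2f'''(Q_a)]=\E[g^2h'''(a_2X)]>0.
\]
Since $a_1>0$, it follows from \eqref{eq:split} that
\[
 K(\theta_0)=\E[g_2^2f'''(Q_a)]+2a_1\E[g_1^2g_2^2f^{(4)}(Q_a)]>0.
\]
The function $K$ is continuous, and $\alpha\beta(\beta-\alpha)<0$ for
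$0<\theta<\pi/4$.  By \eqref{eq:first}, $F'<0$ on
$(\theta_0-\varepsilon,\theta_0)$ for some $\varepsilon>0$.  Thus
$F(\theta_0-\varepsilon)>F(\theta_0)$, a contradiction.
\end{proof}

The following extension is not needed for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:convex}
Inequality \eqref{eq:comparison} holds for every $f\in C^2(\R)$ of polynomial
growth such that $f''$ is convex.  In particular, \eqref{eq:main} holds for
every $p\ge3$.
\end{corollary}

\begin{proof}
For $0<\varepsilon\le1$, let $\varphi_\varepsilon$ be a smooth probability
density supported in $[-\varepsilon,\varepsilon]$, and let
$f_\varepsilon(x)=(f*\varphi_\varepsilon)(x)+\varepsilon x^4$.  All
derivatives of $f_\varepsilon$ have polynomial growth, and
$f_\varepsilon^{(4)}\ge24\varepsilon$ because $f''*\varphi_\varepsilon$ is
convex.  Thus $f_\varepsilon$ is admissible and satisfies
\eqref{eq:comparison}.  As $\varepsilon\downarrow0$, $f_\varepsilon\to f$
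pointwise under a fixed polynomial bound, so dominated convergence gives
\eqref{eq:comparison} for $f$.  For $p\ge3$, the function $|x|^p$ is even and
has the convex second derivative $p(p-1)|x|^{p-2}$.  The last assertion now
follows from \eqref{eq:diagonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p\ge4$, the even function $f(x)=|x|^p$ is admissible, since it is of
class $C^4$ and
\[
 f^{(4)}(x)=p(p-1)(p-2)(p-3)|x|^{p-4}>0\qquad(x\ne0).
\]
Theorem~\ref{thm:comparison} and \eqref{eq:diagonal} give
\[
 \E\bigl|G^{\mathsf T}MG-\tr M\bigr|^p
 =\|M\|_{\mathrm F}^p\,\E|Q_a|^p
 \le\|M\|_{\mathrm F}^p\,\E|g^2-1|^p,
\]
with strict inequality when $\operatorname{rank}M\ge2$.  If $M$ has rank one,
then $Q_a=\pm X_i$ for some $i$, and equality holds.  Formula
\eqref{eq:constant} is the integral of $|x-1|^p$ against the $\chi_1^2$
density.
\end{proof}

\end{document}
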